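\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\muML}{\ensuremath{\mu\mathrm{ML}}}
\newcommand{\muC}{\ensuremath{\mu_{C}\mathrm{ML}}}
\newcommand{\muU}{\ensuremath{\mu_{U}\mathrm{ML}}}
\newcommand{\MSO}{\ensuremath{\mathrm{MSO}}}
\newcommand{\WMSO}{\ensuremath{\mathrm{WMSO}}}
\newcommand{\WU}{\ensuremath{\mathrm{WMSO{+}U}}}
\newcommand{\UNFP}{\ensuremath{\mathrm{UNFP}}}
\newcommand{\bis}{\underline{\leftrightarrow}}
\newcommand{\fmodels}{\models_{\mathrm{fin}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\U}{\mathsf{U}}
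\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\Un}{\mathit{Un}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}\newcommand{\bT}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}\newcommand{\fB}{\mathfrak{B}}
\renewcommand{\phi}{\varphi}

\title{Unboundedness Modulo Bisimilarity\\ and Interpolation in the Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of D'Agostino and Hollenberg, the modal $\mu$-calculus has uniform interpolation. Interpolation is also known for the two-way $\mu$-calculus and for unary negation fixpoint logic (\UNFP), provided that infinite models are allowed. These two logics lack the finite model property, so the known results do not apply to entailment over finite models. We prove that, over finite models, the two-way $\mu$-calculus has uniform interpolation and \UNFP\ has Craig interpolation. The main tool is a new theorem in the style of Janin and Walukiewicz. Over all transition systems, the bisimulation-invariant fragment of weak monadic second-order logic with the unbounding quantifier (\WU) is the continuous $\mu$-calculus, extended with one operator that says that a program can be iterated arbitrarily often. Its proof builds on the correspondence between finite sets and continuous fixpoints found by Carreiro, Facchini, Venema and Zanasi. All constructions are effective.
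\end{abstract}

\section{Introduction}

\subsection{Interpolation over finite models}

A logic has \emph{Craig interpolation} if every valid entailment $\phi\models\psi$ passes through a formula that uses only the vocabulary shared by $\phi$ and $\psi$. It has \emph{uniform interpolation} if this formula can be chosen to depend only on $\phi$ and the shared vocabulary. D'Agostino and Hollenberg~\cite{DH00} proved uniform interpolation for the modal $\mu$-calculus \muML. Their theorem remains true if entailment is read over finite systems, because \muML\ has the finite model property.

Matters are different when formulas can also look backwards. This is the case in the \emph{two-way $\mu$-calculus}~\cite{Var98}, and in \emph{unary negation fixpoint logic} \UNFP~\cite{tCS13}, which extends both the two-way $\mu$-calculus and monadic Datalog. Over arbitrary structures, Benedikt, ten Cate and Vanden Boom~\cite{BtCVB15} proved Craig interpolation for \UNFP, and uniform interpolation for its fragments of bounded width. Kloibhofer and Venema~\cite{KV25} gave a proof-theoretic argument for Craig interpolation in the two-way $\mu$-calculus. But consider the formula
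\begin{equation}\label{eq:inf}
\nu y.\big(p\wedge\dia{a}y\wedge\mu x.[a^-](\neg p\vee x)\big).
\end{equation}
It asks for an infinite forward path of $p$-states, none of which starts an infinite backward path of $p$-states. Over arbitrary systems its strongest $p$-free consequence is $\nu y.\dia{a}y$. Over finite systems it is unsatisfiable. Thus finite entailment is a different relation, and it calls for different interpolants.

Finite satisfiability is decidable for both logics~\cite{Boj02,tCS13}. Whether interpolation survives in the finite has, as far as we know, remained open. For first-order logic it does not survive, and the transfer of modal results to the finite is a topic of current work~\cite{vBtCY26}. Our main result gives a positive answer for both logics.

\begin{theorem}\label{t:main}~
\begin{enumerate}[(1)]
\item Over finite systems, the two-way $\mu$-calculus has uniform interpolation with respect to proposition letters.
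\item Over finite structures, \UNFP\ has Craig interpolation with respect to relation symbols, for formulas with at most one free variable.
\end{enumerate}
In both cases the interpolants can be computed.
\end{theorem}

\subsection{Expressiveness modulo bisimilarity}

The proof of Theorem~\ref{t:main} goes through a result on expressiveness. Write $L/\bis$ for the bisimulation-invariant fragment of a logic $L$. Janin and Walukiewicz~\cite{JW96} and Carreiro, Facchini, Venema and Zanasi~\cite{CFVZ} proved, respectively,
\begin{align}
\muML&\equiv\MSO/\bis &&\text{(over all transition systems),}\label{eq:jw}\\
\muC&\equiv\WMSO/\bis &&\text{(over all transition systems).}\label{eq:cfvz}
\end{align}
Here \WMSO\ quantifies over finite sets, and the \emph{continuous} $\mu$-calculus \muC\ allows no box between a least fixpoint operator and its variable. The idea behind \eqref{eq:cfvz} is that finite sets and continuous fixpoints can stand in for each other. In the $\omega$-unravelling of a system, a finite set is guessed along a finite portion of the tree, while the rest of the tree is judged by properties that have already been defined. Such a search is a continuous fixpoint. Conversely, membership in a continuous fixpoint always has a finite witness.

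We use this idea to \emph{measure} the finite portion. The logic \WU\ extends \WMSO\ with Boja\'nczyk's quantifier $\U X.\phi$, which says that $\phi$ holds of arbitrarily large finite sets~\cite{Boj04,BT12}. On the modal side, we let \muU\ extend \muC\ with formulas $\U(\alpha,\beta)$, for regular programs $\alpha$ and $\beta$. Such a formula says that the program $\alpha;\beta^n$ can be executed for every $n$.

\begin{theorem}\label{t:char}
\begin{equation}\label{eq:char}
\muU\equiv(\WU)/\bis\qquad\text{(over all transition systems).}
\end{equation}
\end{theorem}

The two theorems are linked as follows. A tree model of a two-way formula can be folded into a finite model when certain counts along the plays of a winning strategy are bounded~\cite{Boj02}. This is a \WU-property, so Theorem~\ref{t:char} turns it into a modal one. On a finite system, $\U(\alpha,\beta)$ is equivalent to the ordinary formula $\dia{\alpha}\nu x.\dia{\beta}x$. Hence the existence of a finite two-way model becomes a question about \muML, where both uniform interpolation and the finite model property are available.

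\subsection{Outline}

Section~\ref{s:prel} fixes the definitions. Section~\ref{s:up} translates \muU\ into \WU. Section~\ref{s:down} gives the converse translation on $\omega$-unravellings and completes the proof of Theorem~\ref{t:char}. It also shows that every \WU-formula $\gamma$ has a companion $\gamma^f\in\muML$ with
\[
\bS\models\gamma^f\iff\bS^\omega\models\gamma\qquad\text{(over finite systems).}
\]
Section~\ref{s:proj} applies this to show that the two-way $\mu$-calculus is closed under projection over finite systems. Section~\ref{s:int} derives Theorem~\ref{t:main}.

\subsection{Relation to earlier work}

Bounded signatures, and their use in folding a tree into a finite model, are due to Boja\'nczyk~\cite{Boj02}. He also expressed them with the unbounding quantifier in order to decide finite satisfiability~\cite{Boj04}. What we add is a \emph{formula} that defines the projection, together with a folding that preserves the bisimulation type of a given finite system. Compositional types for \WU\ have been used before, for instance by Parys~\cite{Par18}. The reduction of \UNFP\ to a $\mu$-calculus on codes follows~\cite{tCS13,BtCVB15}, and the covers of large girth that we need are those used by Otto~\cite{Ott04}.

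The calculus \muU\ is a fragment of the countdown $\mu$-calculus of Ko{\l}odziejski and Klin~\cite{KK22}: in their notation, $\U(\alpha,\beta)$ is $\nu^\omega_1(x_1,x_2).(\dia{\alpha}x_2,\dia{\beta}x_2)$. They observed that their calculus contains \WU\ on infinite words and ranked trees, and that it is strictly stronger on trees. Theorem~\ref{t:char} identifies the exact counterpart of \WU\ over arbitrary systems.

\section{Preliminaries}\label{s:prel}

\subsection{Transition systems and trees}

Fix a finite nonempty set $D$ of \emph{actions}. For a finite set $P$ of proposition letters, a \emph{$P$-system} is a tuple $\bS=\dia{S,(R_d)_{d\in D},\kappa,s_I}$ with $R_d\subseteq S\times S$, a colouring $\kappa\colon S\to\wp P$, and an initial state $s_I$. We write $R_d[s]$ for the set of $d$-successors of $s$. Two systems are \emph{$P$-bisimilar} if their initial states are bisimilar once the letters outside $P$ are forgotten.

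The \emph{$\omega$-unravelling} $\bS^\omega$ is the tree whose nodes are the sequences $(d_1,s_1,n_1)\cdots(d_l,s_l,n_l)$ with $n_i\in\omega$ and $s_{i-1}R_{d_i}s_i$, where $s_0=s_I$. Such a node has colour $\kappa(s_l)$, and it is a $d_l$-child of the node obtained by deleting the last triple. The systems $\bS$ and $\bS^\omega$ are bisimilar.

In Sections~\ref{s:proj} and~\ref{s:int}, the actions come in pairs $d,d^-$, with $d^{--}=d$. A system is \emph{symmetric} if $R_{d^-}$ is the converse of $R_d$ for each $d$. The \emph{two-way $\mu$-calculus} is \muML\ interpreted over symmetric systems. We write $\phi\fmodels\psi$ if every finite symmetric system satisfying $\phi$ satisfies $\psi$. Note that $\bS^\omega$ is not symmetric, even if $\bS$ is.

\subsection{The modal $\mu$-calculus and parity automata}

We write $\muML(P)$ for the formulas of the modal $\mu$-calculus with letters in $P$; see~\cite{GTW02} for background.

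A \emph{parity automaton} over $P$ is a tuple $\bA=\dia{Q,\Delta,\Omega,q_I}$, where $Q$ is finite, $q_I\in Q$ and $\Omega\colon Q\to\omega$. For $q\in Q$ and $c\subseteq P$, the value $\Delta(q,c)$ is a set of sets of \emph{modal atoms} $\dia{d}q'$ and $[d]q'$. We read it as a disjunction of conjunctions.

The acceptance game starts at $(s_I,q_I)$. At a position $(s,q)$, player $\exists$ chooses $\Gamma\in\Delta(q,\kappa(s))$ and, for each $\dia{d}q'\in\Gamma$, a witness $t\in R_d[s]$. Then player $\forall$ moves to a position $(t,q')$, where either $t$ is the witness for some $\dia{d}q'\in\Gamma$, or $[d]q'\in\Gamma$ and $t\in R_d[s]$. A player who cannot move loses. An infinite play is won by $\exists$ if the greatest priority $\Omega(q)$ seen infinitely often is even.

\begin{fact}\label{f:mu}~
\begin{enumerate}[(1)]
\item Every \muML-formula is effectively equivalent to a parity automaton. In an acceptance game, $\exists$ has a positional strategy that wins from all her winning positions~\cite{GTW02}.
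\item For $P\subseteq P'$ and $\phi\in\muML(P')$, one can compute $\tilde\exists_P\phi\in\muML(P)$ that holds in a system iff some $P$-bisimilar $P'$-system satisfies $\phi$~\cite{DH00}.
\item Every satisfiable \muML-formula has a finite model~\cite{Koz88}.
\item For every finite $P$-system $\bS$, some formula in $\muML(P)$ holds exactly in the systems $P$-bisimilar to $\bS$~\cite{SI94}.
\end{enumerate}
\end{fact}

Items (2)--(4) concern arbitrary systems, symmetric or not. Applying (3) to the conjunction of $\phi$ with the formula of (4) gives the following.

\begin{corollary}\label{c:fin}
A finite system satisfies $\tilde\exists_P\phi$ iff it is $P$-bisimilar to a finite model of $\phi$.
\end{corollary}

\subsection{Two logics of unboundedness}

The logic \WU\ extends first-order logic over the relations $R_d$ and the letters with atoms $x\in X$ and two set quantifiers. The formula $\exists X.\phi$ says that some finite set satisfies $\phi$, and $\U X.\phi$ says that arbitrarily large finite sets do. A property of systems is given by a formula $\phi(v)$ with one free individual variable, evaluated at $s_I$.

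\begin{definition}
The \emph{sentences} $\phi$ of \muU, its \emph{programs} $\alpha$, and its formulas $\psi\in\Con(V)$ that are \emph{continuous} in a set $V$ of variables are given by
\begin{align*}
\phi&::=\top\mid p\mid\neg\phi\mid\phi\vee\phi\mid\dia{d}\phi\mid\mu x.\psi'\mid\U(\alpha,\alpha),\\
\alpha&::=d\mid\phi?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*,\\
\psi&::=y\mid\phi\mid\psi\vee\psi\mid\psi\wedge\psi\mid\dia{d}\psi\mid\mu x.\psi'',
\end{align*}
where $y\in V$, $\psi'\in\Con(\{x\})$ and $\psi''\in\Con(V\cup\{x\})$. A program $\alpha$ denotes a relation $R_\alpha$ as in propositional dynamic logic. The sentence $\U(\alpha,\beta)$ holds at $s$ if, for every $n$, the relation $R_{\alpha;\beta^n}$ relates $s$ to some state. Omitting $\U$ gives \muC.
\end{definition}

We use $\dia{\alpha}\psi$ as the usual abbreviation, with $\dia{\alpha^*}\psi=\mu x.(\psi\vee\dia{\alpha}x)$. It belongs to $\Con(V)$ whenever $\psi$ does. The continuous formulas are closed under substituting continuous formulas for variables. So, by Beki\'c's principle, each component of the least solution of a finite system of equations $x_i=\psi_i$, with $\psi_i\in\Con(\{x_1,\dots,x_n\})$, is defined by a sentence. All sentences are invariant under bisimulation, since $\U(\alpha,\beta)$ is the conjunction of the sentences $\dia{\alpha;\beta^n}\top$.

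\section{Fixpoint operators and the unbounding quantifier}\label{s:up}

In this section we prove one half of Theorem~\ref{t:char}.

\begin{theorem}\label{t:up}
Every sentence of \muU\ is effectively equivalent, over all systems, to a formula of \WU.
\end{theorem}

A monotone map $F\colon\wp S\to\wp S$ is \emph{continuous} if every element of $F(Y)$ lies in $F(Y_0)$ for some finite $Y_0\subseteq Y$. A routine induction shows that a formula in $\Con(V)$ defines a map that is continuous in each variable of $V$; compare~\cite{Fon08}. We shall use the following result on restricted fixpoints.

\begin{fact}[{\cite[Section 6.2]{CFVZ}}]\label{f:rst}
Let $F$ be continuous. Then $s\in\LFP.F$ iff there is a finite set $Z$ such that $s$ belongs to the least fixpoint of $Y\mapsto F(Y)\cap Z$.
\end{fact}

The restricted fixpoint is finite. Hence, if $\theta(Y,w)$ defines $F$ on finite sets $Y$, then $\LFP.F$ is defined by
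\begin{equation}\label{eq:lfp}
\exists Z\,\forall Y\,\big(\forall w\,(w\in Z\wedge\theta(Y,w)\to w\in Y)\to v\in Y\big).
\end{equation}
In particular, the transitive closure $B^+$ of a \WU-definable relation $B$ is \WU-definable.

The next lemma handles $\U$. A \emph{$B$-walk} of length $n$ is a sequence $s_0Bs_1B\cdots Bs_n$, in which states may repeat.

\begin{lemma}\label{l:chain}
If a set $I$ and a binary relation $B$ are \WU-definable, possibly with parameters, then so is the statement that arbitrarily long $B$-walks start in $I$.
\end{lemma}

\begin{proof}
Let $J$ be the set of states reachable from $I$ by $B$-walks. We claim that the statement holds iff
\begin{enumerate}[(a)]
\item $xB^+x$ for some $x\in J$, or
\item there are arbitrarily large finite $X\subseteq J$ such that $xB^+y$ or $yB^+x$ for all distinct $x,y\in X$.
\end{enumerate}
If (a) fails, walks from $I$ do not repeat states, so long walks give large sets as in (b). Conversely, (a) clearly gives arbitrarily long walks. A set as in (b) can be listed as $x_1B^+x_2B^+\cdots B^+x_n$, since every finite tournament has a Hamiltonian path. This gives a walk from $I$ of length at least $n-1$. Both (a) and (b) are expressible in \WU.
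\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
We translate sentences, programs and continuous formulas by simultaneous induction. For a continuous formula, we require the translation to be correct whenever its free variables denote finite sets. Boolean connectives and modalities are translated as usual, and least fixpoints by \eqref{eq:lfp}. Programs become binary formulas, with transitive closure for the star. For $\U(\alpha,\beta)$, apply Lemma~\ref{l:chain} to $I=R_\alpha[v]$ and $B=R_\beta$.
\end{proof}

\section{From second-order formulas to modal formulas}\label{s:down}

The other half of Theorem~\ref{t:char} follows from the next result, which does not assume invariance.

\begin{theorem}\label{t:down}
From a \WU-formula $\phi(v)$ one can compute a sentence $\phi^\Diamond\in\muU$ such that, for every system $\bS$,
\[
\bS\models\phi^\Diamond\iff\bS^\omega\models\phi.
\]
\end{theorem}

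The \WU-type of a tree is not determined by the types of its infinitely many immediate subtrees, because a quantity can be bounded in each of them and unbounded in their union. We therefore assign a type to the whole forest below a state, and only ever add one tree at a time to this forest.

\subsection{Types and composition}

A \emph{graph} will be a possibly empty structure with the relations $R_d$, the letters in $P$, and an extra unary predicate $r_d$ for each action $d$. We use a version of \WU\ that has only set variables. Its atoms are $X\neq\emptyset$, $X\subseteq Y$, $X\cap p\neq\emptyset$ for a letter or extra predicate $p$, and $R_d(X,Y)$. The last one says that some $R_d$-edge leads from $X$ to $Y$. Since singletons are definable, every sentence of \WU\ can be rewritten in this form.

\begin{definition}
Let $\bar X=X_1,\dots,X_m$ be finite subsets of a graph $\bG$. The type $\tp_0(\bG,\bar X)$ is the set of true atoms. We put $\tp_{k+1}(\bG,\bar X)=(E,U)$, where
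\begin{align*}
E&=\{\tau\mid\tp_k(\bG,\bar XY)=\tau\text{ for some finite }Y\},\\
U&=\{\tau\mid\tp_k(\bG,\bar XY)=\tau\text{ for arbitrarily large finite }Y\}.
\end{align*}
These types lie in finite sets $\Theta_{k,m}$. Here $\Theta_{0,m}$ consists of all sets of atoms in $m$ variables, and $\Theta_{k+1,m}=\wp(\Theta_{k,m+1})^2$.
\end{definition}

By induction on $k$, the truth value of a formula of quantifier depth at most $k$ can be computed from $\tp_k$. For atoms one uses that $E$ is never empty, and for $\U$ that $\Theta_{k,m+1}$ is finite.

We need two operations on graphs with $m$ distinguished sets. The first is disjoint union, written $\oplus$. The second is written $[d,c,\bar b]$, for an action $d$, a colour $c$ and $\bar b\in\{0,1\}^m$. It adds a new vertex $u$ of colour $c$, which belongs to $X_i$ iff $b_i=1$. For every action $d'$, it adds an $R_{d'}$-edge from $u$ to each vertex in $r_{d'}$. Finally it empties all the extra predicates and puts $u$ into $r_d$.

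\begin{lemma}\label{l:comp}
There are computable operations $+$ and $[d,c,\bar b]$ on $\Theta_{k,m}$ that give the type of the result of $\oplus$ and $[d,c,\bar b]$, respectively, from the types of the arguments.
\end{lemma}

\begin{proof}
For $k=0$ this is seen by inspecting the atoms. For instance, $R_{d'}(X_i,X_j)$ holds after applying $[d,c,\bar b]$ iff it held before, or $b_i=1$ and $X_j$ met $r_{d'}$. For $k+1$, extend the operations elementwise to sets of types and put
\begin{align*}
(E,U)+(E',U')&=\big(E+E',\ (U+E')\cup(E+U')\big),\\
[d,c,\bar b](E,U)&=\big([d,c,\bar b0]E\cup[d,c,\bar b1]E,\ [d,c,\bar b0]U\cup[d,c,\bar b1]U\big).
\end{align*}
The first components are clearly correct. For the second components, take a sequence of sets of one type whose sizes tend to infinity. Pass to a subsequence on which the types of the parts, or the type of the old part and the new bit, are constant. Then the size of one of the parts is unbounded. The converse inclusions are immediate.
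\end{proof}

For a state $t$ of a system, let $\bT_{d,t}$ be the $\omega$-unravelling from $t$, with its root placed in $r_d$. Let $\bF_s$ be the disjoint union of $\omega$ copies of $\bT_{d,t}$ for each $d\in D$ and $t\in R_d[s]$. Then
\begin{equation}\label{eq:forest}
\bT_{d,t}\cong[d,\kappa(t)]\,\bF_t,\qquad\text{and}\qquad\bF_s\cong\bF_s\oplus\bT_{d,t}\ \text{ for }t\in R_d[s].
\end{equation}
Put $\lambda_{k,m}(s)=\tp_k(\bF_s,\emptyset,\dots,\emptyset)\in\Theta_{k,m}$. Our aim is to define these types in \muU.

\subsection{Derivations}

Fix $k$ and $m$. A finite subset of $\bF_s$ spans a finite portion of the forest, and everything outside this portion is described by $\lambda_{k,m+1}$. Derivations record how the type of the set is assembled.

\begin{definition}
A \emph{rule} for $\tau\in\Theta_{k,m+1}$ is a tuple $(\sigma,d,c,b,\rho)$ with $\tau=\sigma+[d,c,0\cdots0b]\rho$. \emph{Derivations} of pairs $(s,\tau)$ are the finite binary trees defined as follows.
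\begin{itemize}
\item A single leaf is a derivation of $(s,\lambda_{k,m+1}(s))$. Its \emph{weight} is $0$.
\item Let $(\sigma,d,c,b,\rho)$ be a rule for $\tau$, and let $t\in R_d[s]$ have colour $c$. A \emph{left premise} deriving $(s,\sigma)$ and a \emph{right premise} deriving $(t,\rho)$ combine into a derivation of $(s,\tau)$. Its weight is $b$ plus the weights of the two premises.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:der}
The pair $(s,\tau)$ has a derivation of weight $n$ iff $\tp_k(\bF_s,\emptyset,\dots,\emptyset,Y)=\tau$ for some set $Y$ of size $n$.
\end{lemma}

\begin{proof}
From left to right, use induction on the derivation, together with Lemma~\ref{l:comp} and \eqref{eq:forest}.

From right to left, use induction on the number of nodes that lie in $Y$ or are ancestors of a node in $Y$. If $Y$ is empty, a leaf will do. Otherwise choose a component $\bT_{d,t}$ of $\bF_s$ that meets $Y$. The other components form a copy of $\bF_s$. So $Y$ splits into a subset of this copy, a subset of $\bF_t$, and a bit $b$ for the root of the chosen component. The induction hypothesis applies to both subsets, and Lemma~\ref{l:comp} provides the rule.
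\end{proof}

Call a type \emph{positive} if it declares its last set to be nonempty. By Lemma~\ref{l:der}, a derivation has positive weight iff the derived type is positive. Call the step from a node of a derivation to one of its premises \emph{productive} if $b=1$ or the type of the \emph{other} premise is positive.

\begin{lemma}\label{l:weight}
If $n$ is the greatest number of productive steps on a branch of a derivation, then its weight lies between $n$ and $2^n-1$.
\end{lemma}

\begin{proof}
Each productive step on a branch contributes at least $1$ to the weight, through its bit or through the premise that the branch avoids. These contributions are disjoint, which gives the lower bound.

We prove the upper bound by induction; it is clear for a leaf. If both steps from the root are productive, the weight is at most $2(2^{n-1}-1)+1$. If one of them is not, then $b=0$ and the other premise has weight $0$. The weight is then that of the premise to which this step leads.
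\end{proof}

Thus a derivation can only be heavy because of a single branch. This is why regular programs suffice to express $\U$.

\subsection{The translation}

\begin{proposition}\label{p:types}
For each $\tau\in\Theta_{k,m}$ one can compute a sentence $\chi_\tau\in\muU$ that holds at a state $s$ iff $\lambda_{k,m}(s)=\tau$.
\end{proposition}

\begin{proof}
We use induction on $k$, for all $m$ at once. The type $\lambda_{0,m}(s)$ does not depend on $s$, so $\top$ or $\bot$ will do. Suppose that $\chi_\tau$ is given for all $\tau\in\Theta_{k,m+1}$. We identify a colour with the Boolean formula describing it.

Consider the continuous system of equations
\[
x_\tau=\chi_\tau\vee\bigvee\big\{x_\sigma\wedge\dia{d}(c\wedge x_\rho)\ \big|\ (\sigma,d,c,b,\rho)\text{ is a rule for }\tau\big\}.
\]
Let $\Ex_\tau$ be a sentence defining the $\tau$-component of its least solution. It holds at $s$ iff $(s,\tau)$ has a derivation.

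Next we define a finite automaton with state set $\Theta_{k,m+1}$, whose transitions are labelled by programs. Each rule $(\sigma,d,c,b,\rho)$ for $\tau$ contributes two transitions out of $\tau$:
\begin{center}
\begin{tabular}{|c|l|l|}\hline
Target&Program&Productive if\\\hline
$\sigma$&$\big(\Ex_\sigma\wedge\dia{d}(c\wedge\Ex_\rho)\big)?$&$b=1$ or $\rho$ is positive\\
$\rho$&$\Ex_\sigma?\,;d\,;(c\wedge\Ex_\rho)?$&$b=1$ or $\sigma$ is positive\\\hline
\end{tabular}
\end{center}
Every branch of a derivation of $(s,\tau)$ gives a run from $\tau$ that can be executed from $s$. Conversely, every nonempty run from $\tau$ that can be executed from $s$ is an initial part of a branch of such a derivation, because the tests supply the missing premises. The two notions of productivity agree. By Lemma~\ref{l:weight}, the pair $(s,\tau)$ has derivations of unbounded weight iff these runs contain unboundedly many productive transitions. As there are finitely many transitions, this happens iff some productive transition $e$ is used unboundedly often.

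Suppose that $e$ leads from $\tau_1$ to $\tau_2$ and has program $\pi_e$. By Kleene's theorem there are programs $\alpha_e$ and $\delta_e$ describing all runs from $\tau$ to $\tau_1$ and all runs from $\tau_2$ to $\tau_1$, respectively. Then
\[
\Un_\tau:=\bigvee_{e\text{ productive}}\U(\alpha_e,\ \pi_e;\delta_e)
\]
holds at $s$ iff $(s,\tau)$ has derivations of unbounded weight. By Lemma~\ref{l:der},
\[
\lambda_{k+1,m}(s)=\big(\{\tau\mid s\models\Ex_\tau\},\ \{\tau\mid s\models\Un_\tau\}\big).
\]
So each $\chi_{(E,U)}$ can be taken to be a Boolean combination of the sentences $\Ex_\tau$ and $\Un_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:down}]
The root of a tree is its only vertex without a predecessor. So, on trees, $\phi(v)$ is equivalent to a sentence $\hat\phi$ that has only set variables and does not mention the predicates $r_d$. Let $k$ be its quantifier depth, and fix any action $d$. By \eqref{eq:forest}, the truth of $\hat\phi$ in $\bS^\omega$ can be computed from the type $[d,\kappa(s_I)]\lambda_{k,0}(s_I)$. Let $\phi^\Diamond$ be the disjunction of the sentences $c\wedge\chi_\tau$, for those $c$ and $\tau\in\Theta_{k,0}$ for which $[d,c]\tau$ makes $\hat\phi$ true.
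\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
Sentences of \muU\ are bisimulation invariant, and they are expressible in \WU\ by Theorem~\ref{t:up}. If $\phi\in\WU$ is bisimulation invariant, it has the same truth value in $\bS$ and $\bS^\omega$. It is then equivalent to $\phi^\Diamond$.
\end{proof}

\begin{corollary}\label{c:collapse}
From a \WU-formula $\gamma(v)$ one can compute $\gamma^f\in\muML$ such that, for every \emph{finite} system $\bS$, we have $\bS\models\gamma^f$ iff $\bS^\omega\models\gamma$.
\end{corollary}

\begin{proof}
In a finite system, a sufficiently long $R_\beta$-walk repeats a state and so yields an infinite walk. Hence $\U(\alpha,\beta)$ is equivalent to $\dia{\alpha}\nu x.\dia{\beta}x$ on finite systems. Make this replacement throughout $\gamma^\Diamond$, from the inside out.
\end{proof}

\section{Finite projection for the two-way $\mu$-calculus}\label{s:proj}

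We now prove an analogue of Fact~\ref{f:mu}(2) in which both systems are required to be finite and symmetric.

\begin{theorem}[Finite Projection]\label{t:proj}
Let $P\subseteq P'$ and $\phi\in\muML(P')$. One can compute $\phi^P\in\muML(P)$ such that, for every finite symmetric $P$-system $\bS$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\bS\models\phi^P$;
\item some finite symmetric $P'$-system satisfies $\phi$ and is $P$-bisimilar to $\bS$.
\end{enumerate}
\end{theorem}

Throughout this section, $\bA=\dia{Q,\Delta,\Omega,q_I}$ is a parity automaton equivalent to $\phi$.

\subsection{Good trees}

An \emph{annotation} is a triple $(g,T^\downarrow,T^\uparrow)$, where $g$ is a partial map from $Q$ to sets of modal atoms and $T^\downarrow,T^\uparrow\subseteq Q\times Q$. The map $g$ records the choices of $\exists$ at a node. The two relations record the moves from the parent to the node, and from the node to the parent. There are finitely many annotations, and we introduce a fresh letter for each. A tree is \emph{annotated} if every node $x$ carries exactly one of these letters, which we write $(g_x,T^\downarrow_x,T^\uparrow_x)$.

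The \emph{positions} of an annotated tree are the pairs $(x,q)$ with $q\in\Dom(g_x)$, and the priority of $(x,q)$ is $\Omega(q)$. If $y$ is a child of $x$, we draw an edge $(x,q)\to(y,q')$ when $(q,q')\in T^\downarrow_y$, and an edge $(y,q)\to(x,q')$ when $(q,q')\in T^\uparrow_y$. A \emph{thread} is a finite walk in this graph. It is an \emph{$l$-thread} if all its priorities are at most $l$.

\begin{definition}
An annotated tree is \emph{good} if it satisfies the following conditions.
\begin{enumerate}[(G1)]
\item At the root, $q_I\in\Dom(g)$. At every position $(x,q)$, we have $g_x(q)\in\Delta(q,\kappa(x)\cap P')$.
\item If $y$ is a $d$-child of $x$, then $T^\downarrow_y\subseteq\Dom(g_x)\times\Dom(g_y)$ and $T^\uparrow_y\subseteq\Dom(g_y)\times\Dom(g_x)$. Moreover, $[d]q'\in g_x(q)$ implies $(q,q')\in T^\downarrow_y$, and $[d^-]q'\in g_y(q)$ implies $(q,q')\in T^\uparrow_y$.
\item If $\dia{d}q'\in g_x(q)$, then $(q,q')\in T^\downarrow_y$ for some $d$-child $y$ of $x$.
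\item For each odd $l$, there is a bound on the number of times that an $l$-thread sees priority $l$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:gamma}
One can compute a \WU-formula $\gamma$ that holds in a tree iff the tree is annotated and good.
\end{lemma}

\begin{proof}
Being annotated and conditions (G1)--(G3) are first-order. For $q\in Q$, let $xB_qy$ hold if some $\Omega(q)$-thread with at least one edge leads from $(x,q)$ to $(y,q)$. This relation is definable as in \eqref{eq:lfp}, with a finite set of positions represented by $|Q|$ finite sets of nodes. Since $Q$ is finite, (G4) fails iff there are arbitrarily long $B_q$-walks for some $q$ of odd priority. Now apply Lemma~\ref{l:chain}, with $I$ the set of all nodes.
\end{proof}

\subsection{Unfolding and folding}

\begin{lemma}\label{l:unfold}
Let $\bH$ be a finite symmetric $P'$-system accepted by $\bA$. Then there is a finite system $\bE$, $P'$-bisimilar to $\bH$, such that $\bE^\omega$ is good.
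\end{lemma}

\begin{proof}
Fix a positional strategy for $\exists$ that wins from all her winning positions. If $(s,q)$ is such a position, let $g_s(q)$ be the set of modal atoms that she chooses there. Otherwise leave $g_s(q)$ undefined. For an edge $sR_dt$, let $T(s,d,t)$ consist of the pairs $(q,q')$ such that either $[d]q'\in g_s(q)$, or $\dia{d}q'\in g_s(q)$ and its witness is $t$. In both cases $(t,q')$ is again winning.

The states of $\bE$ are the edges $(s,d,t)$ of $\bH$, together with a new initial state. We say that $(s,d,t)$ \emph{lies over} $t$, and that the initial state lies over $s_I$. A state over $t$ has the $P'$-colour of $t$, and its $d'$-successors are all the edges $(t,d',t')$. So $\bE$ is $P'$-bisimilar to $\bH$. Annotate the initial state with $(g_{s_I},\emptyset,\emptyset)$, and annotate $(s,d,t)$ with
\[
\big(g_t,\ T(s,d,t),\ T(t,d^-,s)\big).
\]
The last component is defined because $\bH$ is symmetric. Conditions (G1)--(G3) hold in $\bE^\omega$ by construction.

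Every thread of $\bE^\omega$ lies over a partial play in $\bH$ that follows the strategy through winning positions. Suppose that $l$ is odd and that an $l$-thread sees priority $l$ more than $|Q|\cdot|H|$ times. Then the play repeats a position of priority $l$. Player $\forall$ can traverse the resulting cycle forever and win, which is a contradiction. This proves (G4).
\end{proof}

In the converse direction we must add the reverse of every tree edge. The symmetry of $\bS$ will ensure that these new edges do not change the bisimulation type.

\begin{lemma}\label{l:fold}
Let $\bS$ be a finite symmetric $P$-system, and let $\bT$ be a good tree that is $P$-bisimilar to $\bS$. Then $\bA$ accepts some finite symmetric $P'$-system that is $P$-bisimilar to $\bS$.
\end{lemma}

\begin{proof}
For a node $x$ and a state $s$, write $x\sim s$ if $x$ and $s$ are $P$-bisimilar. Every node is reachable from the root, so every node is related by $\sim$ to some state.

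For each odd priority $l$, let $n_l(x,q)$ be the greatest number of times that an $l$-thread starting at $(x,q)$ sees priority $l$. If $\Omega(q)>l$, put $n_l(x,q)=0$. By (G4) these numbers are bounded. Prefixing an edge to a thread shows that, for every edge $(x,q)\to(y,q')$ and every odd priority $l\geq\Omega(q)$,
\begin{equation}\label{eq:sig}
n_l(x,q)\geq n_l(y,q'),\quad\text{with strict inequality if }l=\Omega(q).
\end{equation}

Call two nodes equivalent if they have the same $P'$-colour, the same map $g$, the same numbers $n_l(\cdot,q)$, and the same $\sim$-related states. There are finitely many classes $[x]$. They are the states of our system $\bH$, whose initial state is the class of the root. Whenever $y$ is a $d$-child of $x$, we put $[x]R_d[y]$ and $[y]R_{d^-}[x]$. Thus $\bH$ is finite and symmetric.

\emph{The system $\bH$ is accepted.} Player $\exists$ keeps the play in positions $([x],q)$ with $q\in\Dom(g_x)$. By (G1), the initial position has this form and she may choose $g_x(q)$. For each diamond in $g_x(q)$ she takes the class of a child given by (G3).

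We claim that every move from $([x],q)$ to $([y],q')$ is matched by an edge $(x',q)\to(y',q')$ with $x'\in[x]$ and $y'\in[y]$. For diamonds this holds by the choice of witnesses. Suppose that $[d]q'\in g_x(q)$ and $[x]R_d[y]$. Then, for suitable $x'$ and $y'$, either $y'$ is a $d$-child of $x'$ or $x'$ is a $d^-$-child of $y'$. In both cases (G2) provides the edge.

It follows that $q'\in\Dom(g_y)$ and that \eqref{eq:sig} holds along the play. Suppose that the greatest priority $l$ seen infinitely often were odd. Then $n_l$ would eventually never increase, yet decrease infinitely often. This is impossible, so $\exists$ wins.

\emph{The system $\bH$ is $P$-bisimilar to $\bS$.} We show that $\{([x],s)\mid x\sim s\}$ is a $P$-bisimulation. Let $x\sim s$. The $P$-colours agree, and every $d$-successor of $s$ is matched by a $d$-child of $x$. Conversely, let $[x]R_d[y]$, and let $x'\in[x]$ and $y'\in[y]$ witness this. Note that $x'\sim s$.

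If $y'$ is a $d$-child of $x'$, then $y'$ is matched by a $d$-successor of $s$. Otherwise $x'$ is a $d^-$-child of $y'$. Choose a state $t$ with $y'\sim t$. Then $t$ has a $d^-$-successor $s'$ with $x'\sim s'$, and $s'R_dt$ by the symmetry of $\bS$. The states $s$ and $s'$ are bisimilar, since both are bisimilar to $x'$. Hence $s$ has a $d$-successor $t'$ bisimilar to $t$, and $y'\sim t'$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:proj}]
Take $\gamma$ from Lemma~\ref{l:gamma} and $\gamma^f$ from Corollary~\ref{c:collapse}, and put
\[
\phi^P:=\tilde\exists_P\,\gamma^f.
\]
By Corollaries~\ref{c:fin} and~\ref{c:collapse}, a finite system $\bS$ satisfies $\phi^P$ iff it is $P$-bisimilar to a finite system $\bE$ such that $\bE^\omega$ is good. If $\bS$ is symmetric, the latter condition follows from (b) by Lemma~\ref{l:unfold}, and it implies (b) by Lemma~\ref{l:fold}.
\end{proof}

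\section{Interpolation in the finite}\label{s:int}

We now prove the two parts of Theorem~\ref{t:main}, each in a slightly more precise form.

\subsection{The two-way $\mu$-calculus}

\begin{theorem}\label{t:ui}
Let $P\subseteq P'$ and $\phi\in\muML(P')$. Then $\phi\fmodels\phi^P$. Moreover, if $\psi\in\muML(P'')$, $P'\cap P''\subseteq P$ and $\phi\fmodels\psi$, then $\phi^P\fmodels\psi$.
\end{theorem}

\begin{proof}
The first statement is immediate from Theorem~\ref{t:proj}. For the second we may assume that $P'\cap P''=P$. Let $\bS$ be a finite symmetric $P''$-system satisfying $\phi^P$. By Theorem~\ref{t:proj} there are a finite symmetric $P'$-system $\bS'\models\phi$ and a $P$-bisimulation $Z\subseteq S\times S'$ linking the initial states.

Turn $Z$ into a system by putting $(s,s')R_d(t,t')$ iff $sR_dt$ and $s'R'_dt'$, and by colouring $(s,s')$ with $\kappa(s)\cup\kappa'(s')$. This system is finite and symmetric. The projections show that it is $P'$-bisimilar to $\bS'$ and $P''$-bisimilar to $\bS$. So it satisfies $\phi$, hence $\psi$, and therefore $\bS\models\psi$.
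\end{proof}

\subsection{Unary negation fixpoint logic}

Signatures are finite and relational, with symbols of positive arity, and structures are nonempty. The formulas of \UNFP\ are built from atoms $R(\bar x)$, $x=y$ and $X(x)$ by $\wedge$, $\vee$, $\exists$, negation, and monadic least fixpoints $[\LFP_{X,y}\,\phi](x)$. Negation applies only to formulas with at most one free individual variable. In a fixpoint formula, $X$ is positive in $\phi$, and $\phi$ has no free individual variable other than $y$.

Every formula with at most one free individual variable can be brought into the normal form
\[
\phi(x)::=X(x)\mid\neg\phi(x)\mid\phi(x)\vee\phi(x)\mid\exists y\,\phi(y)\mid[\LFP_{X,y}\,\phi(y)](x)\mid\exists\bar y\,\Big(\eta(x,\bar y)\wedge\bigwedge_i\phi_i(z_i)\Big).
\]
Here $\eta$ is a conjunction of relational atoms that connects all of the variables $x,\bar y$, and the $z_i$ are among these variables. We allow $\eta$ to be empty if $\bar y$ is. To obtain this form, move disjunctions outwards, eliminate equalities by substitution, and split conjunctions into connected components; compare~\cite{tCS13}. The \emph{width} of a formula in normal form is the greatest number of variables in one of its conjunctions $\eta$.

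\begin{theorem}\label{t:unfp}
Let $\phi(x)\in\UNFP$ have signature $\sigma_1$ and width at most $k$, where $k\geq2$, and let $\sigma\subseteq\sigma_1$. One can compute $\theta(x)\in\UNFP$ over $\sigma$ such that, over finite structures:
\begin{enumerate}[(a)]
\item $\phi$ entails $\theta$;
\item $\theta$ entails every consequence $\psi(x)\in\UNFP$ of $\phi$ that has width at most $k$ and whose signature $\sigma_2$ satisfies $\sigma_1\cap\sigma_2\subseteq\sigma$.
\end{enumerate}
\end{theorem}

We reduce this to Theorem~\ref{t:ui}. The actions are $1,\dots,k$ and their converses. For a signature $\sigma$, the set $P_\sigma$ contains a letter $e$, and a letter $p_{R,\bar\imath}$ for each $R\in\sigma$ and each tuple $\bar\imath$ over $\{1,\dots,k\}$ of the arity of $R$. We call states satisfying $e$ \emph{elements}, and the other states \emph{bags}.

\begin{definition}
A \emph{code} is a finite connected symmetric $P_\sigma$-system with the following properties. Its initial state is an element. For each $i\leq k$, all $R_i$-edges lead from bags to elements, and every bag has an $i$-successor.

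A code $\bC$ is \emph{functional} if every bag $n$ has exactly one $i$-successor $n_i$ for each $i$. In this case $\lfloor\bC\rfloor$ is the structure on the elements of $\bC$ that has a fact $R(n_{i_1},\dots,n_{i_r})$ for each bag $n$ satisfying $p_{R,i_1\cdots i_r}$. A \emph{cactus} is a functional code whose $R_i$-edges, taken together, form an undirected tree without parallel edges.

For a finite structure $\fA$, the code $\code(\fA)$ has the members of $\fA$ as its elements, with colour $\{e\}$. Its bags are the pairs $(\pi,\bar a)$, where $\bar a\in A^k$ and $\pi$ is \emph{any} set of letters $p_{R,i_1\cdots i_r}$ such that $\fA\models R(a_{i_1},\dots,a_{i_r})$. The bag $(\pi,\bar a)$ has colour $\pi$ and $i$-successor $a_i$.
\end{definition}

The system $\code(\fA)$ is connected because $k\geq2$. It is $P_\sigma$-bisimilar to the code of the $\sigma$-reduct of $\fA$, by the map that forgets the other letters. There is a formula $\mathit{wf}\in\muML(\{e\})$ that holds in a finite symmetric system iff the component of its initial state is a code: it asserts $e$, and asserts the local conditions at all reachable states.

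We now translate each formula $\phi$ of width at most $k$ into a formula $\tilde\phi\in\muML$ that holds only at elements. The translation commutes with variables, disjunctions and least fixpoints. It maps $\neg\phi$ to $e\wedge\neg\tilde\phi$, and it maps $\exists y\,\phi$ to $e\wedge\mu Y.(\tilde\phi\vee\bigvee_d\dia{d}Y)$.

In the remaining case, let $\eta$ have $m$ atoms. Consider all pairs $(\bC,h)$ where $\bC$ is a cactus with at most $m$ bags over the symbols of $\eta$, and $h$ is an assignment satisfying $\eta$ in $\lfloor\bC\rfloor$ that maps $x$ to the initial state. Up to isomorphism there are finitely many such pairs. The translation is the disjunction, over these pairs, of a formula stating:
\begin{quote}
there is a homomorphism from $\bC$ to the current system, preserving edges, letters and the initial state, that maps each $h(z_i)$ to a state satisfying $\tilde\phi_i$.
\end{quote}
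Since $\bC$ is a tree, this statement is expressed by nested diamonds and conjunctions, and it is positive in the formulas $\tilde\phi_i$.

\begin{lemma}\label{l:code}
Let $\phi$ and $\psi$ have width at most $k$.
\begin{enumerate}[(1)]
\item For every finite structure $\fA$ and $a\in A$, we have $\fA\models\phi(a)$ iff $\tilde\phi$ holds at $a$ in $\code(\fA)$.
\item For every code $\bH$ there are a finite structure $\fB$ and a surjection $f$ from $\fB$ onto the elements of $\bH$ such that, for $\xi\in\{\phi,\psi\}$, we have $\fB\models\xi(b)$ iff $\tilde\xi$ holds at $f(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $\phi$, with free set variables denoting sets of elements. Only the case of a nonempty conjunction $\eta$ needs attention. An assignment satisfying $\eta$ in $\fA$ involves at most $k$ variables, so it is witnessed by a cactus with one bag. Conversely, a homomorphism from a cactus $\bC$ to $\code(\fA)$ restricts to a homomorphism from $\lfloor\bC\rfloor$ to $\fA$. Composing it with $h$ gives a satisfying assignment.

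(2) Let $m\geq1$ bound the number of atoms in the conjunctions $\eta$ of $\phi$ and $\psi$. Form $\bH^\times$ by replacing each bag $n$ of $\bH$ with all the bags $(n,\bar a)$ such that $a_i\in R_i[n]$ for each $i$. The bag $(n,\bar a)$ has the colour of $n$, and $a_i$ is its only $i$-successor.

Every finite multigraph has a finite covering graph without cycles of length at most $2m$. One obtains it as a product with a Cayley graph of large girth, as in~\cite{Ott04}. Let $\bH^*$ be such a covering of $\bH^\times$, with the induced colours and edge labels. Define $\fB=\lfloor\bH^*\rfloor$ as for a functional code, and let $f$ be the projection.

We prove the equivalence for all subformulas by induction. If a set variable denotes a set $Y$ of elements of $\bH$, we let it denote $f^{-1}(Y)$ in $\fB$. The Boolean cases are clear, and for fixpoints the approximants correspond under $f^{-1}$. The case of $\exists y$ holds because $f$ is onto and $\bH$ is connected. The case of an empty $\eta$ is a conjunction.

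Suppose that a nonempty $\eta$ is satisfied in $\fB$. For each atom choose a bag of $\bH^*$ that produces it. These at most $m$ bags, with their neighbours, form a connected subgraph, because $\eta$ is connected. A cycle in this subgraph would have length at most $2m$. So the subgraph is a cactus, once we drop the letters for symbols not in $\eta$. Its projection to $\bH$ is the required homomorphism.

Conversely, take a homomorphism from a cactus $\bC$ to $\bH$ that maps the initial state to $f(b)$. It factors through $\bH^\times$, by recording with each bag the images of its successors. Since $\bC$ is a tree, it then lifts to a homomorphism into $\bH^*$ that maps the initial state to $b$. This gives a homomorphism from $\lfloor\bC\rfloor$ to $\fB$, and hence a satisfying assignment. In both directions, the induction hypothesis takes care of the formulas $\phi_i$.
\end{proof}

\begin{lemma}\label{l:back}
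For every $\chi\in\muML(P_\sigma)$ one can compute $\theta(x)\in\UNFP$ over $\sigma$ such that, for every finite $\sigma$-structure $\fA$, we have $\fA\models\theta(a)$ iff $\chi$ holds at $a$ in $\code(\fA)$.
\end{lemma}

\begin{proof}
Take a parity automaton for $\chi$. Plays on $\code(\fA)$ alternate between elements and bags, so we may combine two rounds into one. For each state $q$ and each priority $l$, introduce a set variable $X_{q,l}$ of priority $\max(l,\Omega(q))$. The index $l$ records the priority seen at the preceding bag.

For a bag colour $\pi$, let $\pi(\bar x)$ be the corresponding conjunction of atoms in the variables $x_1,\dots,x_k$. Obtain $\delta_{q',\pi}(\bar x)$ from $\Delta(q',\pi)$ by replacing both $\dia{j}q''$ and $[j]q''$ with $X_{q'',\Omega(q')}(x_j)$, and by replacing $\dia{j^-}q''$ with $\bot$ and $[j^-]q''$ with $\top$.

The defining formula of $X_{q,l}(x)$ is obtained from $\Delta(q,\{e\})$. We replace $\dia{i}q'$ with $\bot$ and $[i]q'$ with $\top$, and we replace
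\begin{align*}
\dia{i^-}q'\quad&\text{with}\quad\bigvee_\pi\exists\bar x\,\big(x_i=x\wedge\pi(\bar x)\wedge\delta_{q',\pi}(\bar x)\big),\\
[i^-]q'\quad&\text{with}\quad\bigwedge_\pi\neg\exists\bar x\,\big(x_i=x\wedge\pi(\bar x)\wedge\neg\delta_{q',\pi}(\bar x)\big).
\end{align*}
After pushing the inner negation down to the atoms $X(x_j)$, all negations are unary. All set variables occur positively.

These formulas describe two rounds of the acceptance game. By the usual fixpoint description of winning regions in parity games~\cite{GTW02}, the positions won by $\exists$ are given by their nested simultaneous fixpoint. Higher priorities are outermost, with least fixpoints for odd priorities and greatest fixpoints for even ones. Beki\'c's principle eliminates the simultaneous fixpoints, and unary negation expresses the greatest ones. Let $\theta$ define the component of $X_{q_I,\Omega(q_I)}$.
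\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unfp}]
Let $\chi=(\mathit{wf}\wedge\tilde\phi)^{P_\sigma}$ be given by Theorem~\ref{t:proj}, with $P'=P_{\sigma_1}$. Let $\theta$ be its translation from Lemma~\ref{l:back}. Codes are $P_\sigma$-bisimilar to the codes of their reducts. So, for any finite $\fA$ whose signature includes $\sigma$, we have $\fA\models\theta(a)$ iff $\chi$ holds at $a$ in $\code(\fA)$.

For (a), suppose that $\fA\models\phi(a)$. By Lemma~\ref{l:code}(1), $\mathit{wf}\wedge\tilde\phi$ holds at $a$ in $\code(\fA)$. By Theorem~\ref{t:ui} so does $\chi$, and hence $\fA\models\theta(a)$.

For (b), we first show that $\mathit{wf}\wedge\tilde\phi\fmodels\tilde\psi$. Take a finite symmetric model of $\mathit{wf}\wedge\tilde\phi$. We may assume that it is connected, so that it is a code over $\sigma_1\cup\sigma_2$. Take $\fB$ and $f$ from Lemma~\ref{l:code}(2), and choose $b$ over the initial state. Then $\fB\models\phi(b)$. Since $\fB$ is finite, $\fB\models\psi(b)$, and so the code satisfies $\tilde\psi$.

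Theorem~\ref{t:ui} now gives $\chi\fmodels\tilde\psi$. If $\fA$ is finite and $\fA\models\theta(a)$, then $\chi$, and hence $\tilde\psi$, holds at $a$ in $\code(\fA)$. By Lemma~\ref{l:code}(1), $\fA\models\psi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part (1) is Theorem~\ref{t:ui}. For part (2), apply Theorem~\ref{t:unfp} with $\sigma=\sigma_1\cap\sigma_2$ and with $k$ at least the width of both formulas. If they are sentences, $\exists x\,\theta(x)$ is an interpolating sentence.
\end{proof}

\begin{remark}
Colcombet, Doumane and Kuperberg~\cite{CDK25} proved that \eqref{eq:jw} holds over finite systems. Theorem~\ref{t:proj} gives a part of the two-way analogue. Let $\phi$ be a formula of the two-way $\mu$-calculus, and suppose that the monadic second-order formula $\exists p_1\cdots\exists p_n\,\phi$ is bisimulation invariant over finite symmetric systems. Then it is equivalent over these systems to $\phi^P$, where $P$ consists of the remaining letters. We do not settle the analogue for all of \MSO.
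\end{remark}

\end{document}
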